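\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Optimal Stable Range For The Tail Of The Colored Khovanov Homotopy Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Willis proved that the $n$-colored Khovanov homotopy type of a B-adequate link stabilizes as $n\to\infty$: the summand $d$ steps from the extreme $q$-degree is stable once $n>4d+\chi^!+1$, where $\chi^!$ is a crossing number. We prove that it is stable once $n\geq d$, and that this bound is optimal for every non-split alternating link other than the $(2,m)$ torus links. The same argument doubles Rozansky's homological stable range, and gives tails for links whose components have different colors and for planar spin networks.
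\end{abstract}

\section{Introduction}
Dasbach and Lin \cite{DL} conjectured that the extreme coefficients of the $n$-colored Jones polynomial of an alternating link are eventually independent of $n$. This was proved by Armond \cite{Arm}, for all semi-adequate links, and by Garoufalidis and L\^e \cite{GL}. Rozansky \cite{Roz2} lifted the resulting \emph{tail} to colored Khovanov homology. Willis \cite{Wil} lifted it further to the colored Khovanov homotopy type, which was constructed in \cite{Wil} and \cite{LOS} from the Khovanov homotopy type of Lipshitz and Sarkar \cite{LS}.

These lifts came with a loss of range. Armond's theorem says that the coefficient $d$ steps from the end is stable for $n\geq d$. Willis's theorem concerns the summand $\X_c^{j+s(n,0)}(L_n)$ of a B-adequate link, where $s(n,0)$ is the top $q$-degree and $j=-2d$. It says that this summand is stable, up to suspension, for
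\[ n>4d+\chi^!+1, \]
where $\chi^!$ is the number of crossings in a minimal B-adequate diagram. For the unknot he obtains $n\geq 2d$. In this paper we remove the loss entirely.

We pass to mirror images, so that $L$ is an A-adequate diagram and projectors are infinite right-handed twists. Let $\Y_d(L_n)$ be the summand of the $n$-colored homotopy type whose $q$-degree exceeds the lowest one by $2d$, desuspended so that $\Y_0(L_n)=S^0$. We call $d$ the \emph{depth}.

\begin{theorem}\label{main}
For every A-adequate diagram $L$ there are finite spectra $\T_d(L)$, $d\geq0$, such that for all $n\geq1$:
\begin{enumerate}[(a)]
\item $\Y_d(L_n)\simeq\T_d(L)$ for all $d\leq n$;
\item $H^i(\Y_d(L_n))\cong H^i(\T_d(L))$ for all $d$ and all $i\leq 2n-2$.
\end{enumerate}
Consequently, if $L$ is B-adequate with $\pi$ positive crossings and $j\le 0$ is even, the stable homotopy type of $\Sigma^{-n^2\pi}\X_c^{j+s(n,0)}(L_n)$ is independent of $n$ for $n\geq\max(1,-j/2)$.
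\end{theorem}

Part (a) improves on the earlier bounds already at the level of homology. In part (b), the range proved in \cite{Roz2} is $i\leq n-1$.

The theorems of Rozansky and Willis require all components to have the same color. Ours does not. For a coloring $\gamma$, let $k(\gamma)$ be the largest $k$ such that the all-0 state of the $\gamma$-cable contains $k$ parallel copies of every circle of the all-0 state of $L$ (see Section \ref{proofs}). For a constant coloring $n$ this number is $n$. For any coloring of an alternating diagram it is the smallest color.

\begin{theorem}\label{multi}
Let $L$ be A-adequate, let $k=k(\gamma)\geq1$, and let $\gamma+m$ be obtained by adding $m\geq 0$ to every color. Then $\Y_d(L_\gamma)\simeq\Y_d(L_{\gamma+m})$ for all $d\leq k$, and $H^i(\Y_d(L_\gamma))\cong H^i(\Y_d(L_{\gamma+m}))$ for all $d$ and all $i\leq2k-2$.
\end{theorem}

Next we measure what happens one step beyond the stable range. The all-0 state of $L$ consists of circles, together with one \emph{chord} for each crossing. These are the vertices and edges of the \emph{state graph}, and identifying parallel edges gives the \emph{reduced state graph}. Suppose the latter has $V$ vertices and $E$ edges, and that $\mu$ of its edges come from more than one chord. Following \cite{DL}, two edges $vw$ and $vu$ are \emph{mixed} if chords to $w,u,w,u$ occur in this cyclic order around the circle $v$. Let $\theta$ be the number of mixed pairs.

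\begin{theorem}\label{sharp}
Let $L$ be A-adequate and $n\geq1$.
\begin{enumerate}[(a)]
\item The Euler characteristics satisfy $\chi(\T_{n+1}(L))-\chi(\Y_{n+1}(L_n))=V-E-\mu+\theta$.
\item If $L$ is connected, alternating and has a crossing, there is a map $\Y_{n+1}(L_n)\to\T_{n+1}(L)$ whose cofiber is built from $E-\mu$ cells of dimension $2n$ and $2E-V$ cells of dimension $2n+1$.
\item If $L$ is a reduced connected alternating diagram of a link other than $T(2,m)$, $|m|\geq2$, then $\Y_{n+1}(L_n)\not\simeq\T_{n+1}(L)$.
\end{enumerate}
\end{theorem}

Finally, we describe the tail itself.

\begin{theorem}\label{describe}
Let $L$ be A-adequate.
\begin{enumerate}[(a)]
\item Let $L'$ be the blackboard $n$-cable of $L$ with one right-handed full twist, and no projector, on each component. Then $\T_d(L)\simeq\Y_d(L')$ for $d\leq n$.
\item There are spectra $\T_d(G)$, depending only on a simple plane graph $G$, such that $\T_d(L)\simeq\T_d(G)$ for a planar embedding $G$ of the reduced state graph of $L$.
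\item If the reduced state graph is a tree, then $L$ has the same tail as the unknot. In this case $\Y_3(L_n)$ is not a wedge of Moore spectra for any $n\geq3$.
\end{enumerate}
\end{theorem}

\begin{remark}[Earlier work]
The outline of the proof is Armond's \cite{Arm}: replace crossings by projectors, then change the number of copies of each state circle one at a time. Rozansky compared a cabled crossing with a projector on homology \cite[Appendix A]{Roz2}. The filtration in Lemma \ref{filtration} is a form of the Cooper-Krushkal recursion \cite{CK}, which Stoffregen and Willis \cite{SW} lifted to spectra, and Lemma \ref{trace} corresponds to Hogancamp's partial trace computation \cite{Hog}. For the unknot, Theorem \ref{main} can be extracted from those papers. Pulling turnbacks through twists goes back to Sto\v si\'c \cite{Sto}. Parts (b) and (c) of Theorem \ref{describe} lift results of Armond and Dasbach \cite{AD} for polynomials and of Rozansky \cite{Roz2} for homology. For $n=1$, Theorem \ref{sharp}(a) agrees with the formulas for the third coefficient in \cite{DL}, and for alternating links the coefficients beyond the stable range are studied in \cite{GL}. What we add are two estimates that are sharp in both gradings at once (Lemmas \ref{extend} and \ref{cross}), and a purely local stabilization theorem (Theorem \ref{core}). Our equivalences are zigzags of maps, and we do not claim that they agree with the maps of \cite{Roz2,Wil}.
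\end{remark}

Section 2 fixes conventions and lists the results we quote. Section 3 contains the local estimates. In Section 4 we prove Theorems \ref{main}, \ref{multi} and \ref{describe}, and treat spin networks. Section 5 proves Theorem \ref{sharp}.

\section{Background}

\subsection{Grading Conventions}
Diagrams are unoriented and lie in $S^2$. We write $\X(D)=\bigvee_j\X^j(D)$ for the Khovanov homotopy type without its orientation-dependent shifts. Thus a generator at a vertex $u$ of the cube of resolutions gives a cell of dimension $|u|$ in $q$-degree $|u|+\#v_+-\#v_-$. We write $t^hq^j\X$ for the $h$-fold suspension of $\X$ with $q$-degrees raised by $j$.

By \cite{LS}, $t^{-n_-}q^{n_+-2n_-}\X(D)$ is a link invariant, where $n_\pm$ count the positive and negative crossings. In particular, Reidemeister III moves do not change $\X$. Adding a positive kink multiplies it by $q^{-1}$, and adding a negative kink multiplies it by $tq^2$. Also by \cite{LS}, the two resolutions of a crossing give a cofibration sequence
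\begin{equation}\label{skein}
\X(D_0)\longrightarrow\X(D)\longrightarrow tq\,\X(D_1).
\end{equation}
Mirroring a link reverses the normalized $q$-degree and replaces the invariant by its Spanier-Whitehead dual \cite{LLS}.

Tangles are multiplied from bottom to top. In the braid generator $\sigma_i$ the left strand passes over the right one. Its 0-resolution is the identity, and its 1-resolution is $e_i=\cap_i\cup_i$, a cap followed by a cup.

\subsection{Diagrams With Projectors}
From now on a diagram may contain \emph{boxes}. A box of size $N$ stands for the twist $(\sigma_1\cdots\sigma_{N-1})^{Nl}$ with $l$ large. The \emph{all-0 state} is obtained by 0-resolving all crossings and replacing all boxes by identity braids, and $c(D)$ is its number of circles. We use the following facts from \cite[Section 3]{Wil}, rewritten in our conventions; (B5) is from \cite{Roz1}.
\begin{enumerate}[(B1)]
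\item For fixed $j$, the homotopy type in $q$-degree $j$ is independent of the numbers of twists once they exceed a bound depending only on $j$ and the all-0 state. This defines $\X^j(D)$. Hence (\ref{skein}) and the rules for isotopies apply to diagrams with boxes.
\item If a turnback joins two adjacent strands on the same side of a box, then $\X(D)\simeq*$.
\item Inserting $\sigma_i$ next to a box, on two of its strands, does not change $\X(D)$. Inserting $\sigma_i^{-1}$ multiplies it by $tq$.
\item Inserting a box next to another box, on some of the latter's strands, does not change $\X(D)$.
\item The series $\sum_jq^j\chi(\X^j(D))$ is the evaluation of $D$ in which $\sigma_i=1-qe_i$, a circle has value $q+q^{-1}$, and boxes are Jones-Wenzl projectors expanded in powers of $q$.
\end{enumerate}
The colored diagram $L_\gamma$ is the blackboard cable of $L$ with a box on each component. Boxes slide along cables, so by (B4) we may, and do, put a box on every arc between crossings.

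Rotating a diagram by $\pi$ about an axis in the projection plane preserves 0-resolutions and right-handed twists. So each local statement below also holds for the reflected pictures.

\subsection{Depth}
Changing one resolution changes the number of circles by one. Hence all $q$-degrees of generators are at least $-c(D)$ and have the parity of $c(D)$. Put
\[\Y_d(D):=\X^{2d-c(D)}(D).\]
This spectrum is contractible for $d<0$ and has no homology in negative degrees. If $L$ is B-adequate with mirror $\bar L$, then $\Y_d(\bar L_n)$ is dual to Willis's $\Sigma^{-n^2\pi}\X_c^{s(n,0)-2d}(L_n)$. So the last assertion of Theorem \ref{main} follows from part (a).

Suppose $t^hq^j\X(D')$ is a filtration quotient of $\X(D)$, which we call a \emph{piece}, and let $r=c(D)-c(D')$. The piece contributes
\begin{equation}\label{piece}
\Sigma^h\,\Y_{d-(j+r)/2}(D')
\end{equation}
to $\Y_d(D)$. We call $(j+r)/2$ the \emph{depth of the piece}. A piece contributes nothing below its depth.

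\begin{definition}
A family of spectra $(Z_d)$ is \emph{$k$-negligible} if $Z_d\simeq*$ for $d\leq k$, and $H_i(Z_d)=0$ for all $d$ and all $i<2k$. We write $D\approx_kD'$ if the families $\Y(D)$ and $\Y(D')$ are joined by a zigzag of maps with $k$-negligible cofibers.
\end{definition}

Negligibility is preserved by extensions. If $D\approx_kD'$, then $\Y_d(D)\simeq\Y_d(D')$ for $d\leq k$, and the long exact sequences give $H^i(\Y_d(D))\cong H^i(\Y_d(D'))$ for all $d$ and $i\leq2k-2$. The relation $\approx_{k+1}$ implies $\approx_k$.

Call a crossing a \emph{loop} if its chord has both ends on the same circle of the all-0 state. This includes the crossings of the twists inside boxes.

\begin{lemma}\label{zero}
$\Y_0(D)$ is unchanged by 0-resolving a crossing that is not a loop, and by deleting a crossingless circle. In particular, $\Y_0(D)\simeq S^0$ if $D$ has no loops.
\end{lemma}
\begin{proof}
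In the first case the third term of (\ref{skein}) has $j=r=1$, hence depth 1. A crossingless circle multiplies $\X$ by $q^{-1}+q$ and raises $c$ by one.
\end{proof}

\section{Local Estimates For Diagrams Involving Projectors}

\subsection{A Key Vanishing Lemma}

\begin{lemma}\label{vanish}
Suppose that $K$ of the strands through some box of $D$ lie on at most $\rho$ circles of the all-0 state. Then $H_i(\X(D))=0$ for $i<K-\rho$.
\end{lemma}
\begin{proof}
Call the box $B$ and let $N$ be its size, so that at most $N-K+\rho$ circles meet $B$. Fix a $q$-degree, replace the other boxes by finite twists, and resolve all crossings outside $B$. This filters $\X(D)$ with pieces $(tq)^{|u|}\X(D_u)$.

Changing one resolution changes the number of circles meeting $B$ by at most one. So if $|u|<K-\rho$, fewer than $N$ circles of the all-0 state of $D_u$ meet $B$. The arcs of $D_u$ outside $B$ form a crossingless matching of the endpoints of $B$ in a disk. The only such matching in which every arc joins the top to the bottom is the standard closure, and it has $N$ circles. Hence some arc has both ends on one side of $B$. An innermost such arc is a turnback, after free circles are moved away, and so $\X(D_u)\simeq*$. The remaining pieces have homology in degrees at least $|u|\geq K-\rho$.
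\end{proof}

\subsection{Enlarging a Box}
Let $B$ be a box of $D$ on strands $1,\dots,N$, and let strand $N+1$ pass immediately to its right. Let $D^+$ be obtained by enlarging $B$ to all $N+1$ strands. For a tangle $Z$ on $N+1$ strands, let $D[Z]$ be $D$ with $Z$ inserted directly above $B$, and put
\[F_i:=D[\cap_N\cup_i]=D[e_Ne_{N-1}\cdots e_i].\]
In the braid $J=\sigma_N\cdots\sigma_1\sigma_1\cdots\sigma_N$, the last strand encircles the others. Write $JJJ\cdots=\sigma_{i(1)}\sigma_{i(2)}\cdots$, and let $w_m$ be the product of the first $m$ letters. Note that $m\geq N+1-i(m)$.

\begin{lemma}\label{filtration}
For each $d$ and all large $l$ we have $\Y_d(D[J^l])\simeq\Y_d(D^+)$. The cofiber of $\X(D[w_{m-1}])\to\X(D[w_m])$ is
\[t^mq^{m+p}\,\X(F_{i(m)}),\qquad p=\lfloor(m-1)/N\rfloor.\]
\end{lemma}
\begin{proof}
The product of $J^l$ with $l$ full twists on the first $N$ strands is the braid with $l$ full twists on $N+1$ strands. So the first claim follows from (B1).

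By (\ref{skein}), the cofiber is $tq\,\X(D[w_{m-1}\cap_{i(m)}\cup_{i(m)}])$. We claim that for $m\geq2$ and any tangle $Z$,
\[\X(D[w_{m-1}\cap_{i(m)}Z])\simeq tq^\epsilon\,\X(D[w_{m-2}\cap_{i(m-1)}Z]),\]
where $\epsilon=2$ if $N$ divides $m-1$ and $\epsilon=1$ otherwise. Applying this $m-1$ times proves the lemma.

Put $i=i(m-1)$ and $i'=i(m)$. If $N$ divides $m-1$, then $i'=i$, and $\sigma_i\cap_i$ is a cap with a negative kink. Otherwise $i'=i\pm1$, and $\sigma_i\cap_{i'}$ is planar isotopic to $\sigma_{i'}^{-1}\cap_i$. The crossing $\sigma_{i'}^{-1}$ then involves two adjacent strands coming from $B$. Each time the encircling strand passes them in $w_{m-2}$, it goes over both or under both. So the crossing slides down to $B$ by Reidemeister III moves, and (B3) removes it with a factor $tq$.
\end{proof}

\begin{lemma}\label{extend}
Let $a,k\geq1$ with $a+k\leq N$. Suppose that directly above $B$ there is a box $B'$ on strands $a+1,\dots,N+1$, and that strands $a,a+1,\dots,a+k+1$ lie on $k+2$ distinct circles of the all-0 state. Then there is a map $\Y(D)\to\Y(D^+)$ whose cofiber is $k$-negligible. Moreover, the cofiber has no homology in degree $2k$.
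\end{lemma}
\begin{proof}
Use the map $\Y_d(D)\to\Y_d(D[J^l])$, with $J^l$ inserted between $B$ and $B'$. Consider the $m$th piece of Lemma \ref{filtration}, and put $i=i(m)$. If $i>a$, then $\cup_i$ is a turnback on $B'$ and the piece is contractible.

Let $i\leq a$. The all-0 state of $F_i$ arises from that of $D$ by surgeries along disjoint arcs, one for each of $e_N,\dots,e_i$. Perform first the $k+1$ surgeries belonging to $e_a,\dots,e_{a+k}$. They merge $k+2$ distinct circles into one. There remain $x=N-i-k\geq0$ surgeries, each of which adds at most one circle. Hence
\[r\geq k+1-x,\qquad m\geq N+1-i=k+1+x,\]
and the depth $(m+p+r)/2$ of the piece is at least $k+1$.

By the same count, the $k+1$ strands $a+1,\dots,a+k+1$ of $B'$ lie on at most $1+x$ circles of the all-0 state of $F_i$. By Lemma \ref{vanish}, $\X(F_i)$ has no homology below degree $k-x$. So the piece has none below degree $m+k-x\geq2k+1$.
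\end{proof}

\begin{lemma}\label{trace}
Let $B$ be a box of size $N\geq1$ in $D$. Place a small circle to its right, and let $D^+$ be obtained by enlarging $B$ to include this circle. There is a map $\Y(D)\to\Y(D^+)$ whose cofiber in depth $d$ is filtered by the spectra
\[\Sigma^m\,\Y_{d-(m+p+1)/2}(D),\qquad m\geq2N,\quad m\equiv0,1 \pmod{2N},\quad p=\lfloor(m-1)/N\rfloor.\]
This cofiber is $N$-negligible, and in depth $N+1$ it is $\Sigma^{2N}\Y_0(D)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{filtration} to $D^\circ$, the union of $D$ and the small circle. The diagram $D^\circ[w_1]$ is $D$ with a positive kink, so $\Y(D^\circ[w_1])\simeq\Y(D)$. We take the map from it to $\Y(D^\circ[J^l])$, whose cofiber is filtered by the pieces with $m\geq2$.

If $i<N$, then in $F_i$ the strands $N-1$ and $N$ at the top of $B$ are joined by a turnback, and $\X(F_i)\simeq*$. The diagram $F_N$ is planar isotopic to $D$ and has $r=1$. We have $i(m)=N$ exactly when $m\equiv0,1\pmod{2N}$, so (\ref{piece}) gives the stated filtration. The piece $m=2N$ has depth $N+1$, and the later ones have greater depth.
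\end{proof}

\subsection{Replacing a Crossing by a Box}
Let $\beta_{a,b}$ be the positive braid in which the left $a$ strands pass over the right $b$ strands. Every cabled crossing has this form when drawn with its 0-resolution vertical.

\begin{lemma}\label{cross}
Suppose $D$ contains $\beta_{a,b}$, with boxes of sizes $a$ and $b$ directly below its two cables. Let $D'$ be obtained by replacing $\beta_{a,b}$ with a box of size $a+b$. Assume either that $\min(a,b)>k$, or that $\min(a,b)=k$ and strands $k$ and $k+1$ lie on different circles of the all-0 state. Then there is a map $\Y(D)\to\Y(D')$ with $k$-negligible cofiber.
\end{lemma}
\begin{proof}
Insert above $\beta=\beta_{a,b}$ a positive word $u$ representing many full twists. In a fixed depth the result computes $\Y(D')$, by (B1) and (B3). Now 0-resolve the letters of $u$ one at a time, starting next to $\beta$. The cofiber of the resulting map has one piece for each letter $\sigma_i$ of $u$. This piece is $tq$ times the homotopy type of the diagram containing $\beta\cap_i\cup_iu'$, where $u'$ is the part of $u$ above that letter.

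If $i\neq b$, the cap joins two strands of the same cable. It slides through $\beta$ to one of the two boxes, so the piece is contractible.

If $i=b$, the cap joins the strands that start in positions $1$ and $a+b$. These two strands cross just below the cap, forming a negative kink, which we remove with a factor $tq^2$. The resulting arc passes over the other $b-1$ strands of the right cable and under the other $a-1$ strands of the left cable. It therefore lies between the two cables, and Reidemeister III moves slide it down below $\beta_{a-1,b-1}$. It now consists of $a-1$ crossings $\sigma^{-1}$ next to the left box, $b-1$ crossings $\sigma^{-1}$ next to the right box, and the cap $\cap_a$. By (B3), the piece is
\begin{equation}\label{crosspiece}
t^{a+b}q^{a+b+1}\,\X(D_{u'}),\qquad\text{where $D_{u'}$ contains }\cap_a\,\beta_{a-1,b-1}\cup_bu'.
\end{equation}
It has no homology below degree $a+b\geq2k$.

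The all-0 resolution of the displayed tangle is the product of the $|a-b|+1$ generators $e_i$ with $i$ running from $a$ to $b$. So $r\geq-|a-b|-1$, and the depth of the piece is at least $\min(a,b)$. If $\min(a,b)=k$, the surgery belonging to $e_k$, performed first, is a merge. Then $r\geq1-|a-b|$, and the depth is at least $k+1$.
\end{proof}

\section{The Tail For Adequate Links And Spin Networks}

\subsection{Discussion and Strategy}
Lemma \ref{cross} turns a colored link into a diagram made of boxes only. In that diagram, raising the color amounts to adding one more parallel copy of each state circle. If one side of the circle is empty, Lemmas \ref{extend} and \ref{trace} do this directly. In general there are boxes on both sides, and we first move everything to one side.

\begin{definition}
A \emph{core of width $k\geq1$} in a diagram $D$ is an annulus that contains no crossings outside boxes and meets the all-0 state in exactly $k$ circles parallel to its boundary. We require that at least one box meets the annulus, and that each such box meets it in a single band, through which each of the $k$ circles passes once. To \emph{thicken} the core is to replace its $k$ circles by $k+1$, enlarging each of these boxes by one strand.
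\end{definition}

No adequacy is assumed away from the core.

\begin{theorem}\label{core}
If $D'$ is obtained from $D$ by thickening a core of width $k$, then $D\approx_kD'$.
\end{theorem}

\subsection{Thickening a Core}
Orient the core. Its complement consists of a left disk and a right disk. A box meeting the core has some number $a$ of strands to the left of it and some number $b$ to the right. Call it a \emph{left box} if $b=0$, and a \emph{right box} if $a=0<b$.

\begin{lemma}[Merging]\label{merge}
If a left box and a right box are consecutive along a core of width $k$, then replacing them with one box on the union of their strands preserves $D$ up to $\approx_k$.
\end{lemma}
\begin{proof}
After a planar isotopy, the two boxes are stacked on $a+k+b$ parallel strands. By symmetry, assume the left box is the lower one. If $a=0$, apply (B4). Otherwise enlarge the left box to the right, one strand at a time, using Lemma \ref{extend}. At each step (B4) supplies $B'$, as a box next to the right box. Strands $a,\dots,a+k+1$ lie on distinct circles, since the middle $k$ belong to the core and the outer two lie on opposite sides of it. After $b$ steps, (B4) removes the right box.
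\end{proof}

Merging two boxes and splitting them again in the opposite order \emph{exchanges} them, up to $\approx_k$.

Now suppose that every box on the core is a left or a right box, and that the right boxes are consecutive. Take the union of the right disk with a segment of the core containing the right boxes and no others. This is a disk $\Delta$ whose boundary meets $D$ only at the $2k$ ends of the segment. To \emph{turn over} the right side is to rotate the tangle in $\Delta$ by $\pi$ about the axis of the segment, and to reconnect its ends without crossings. Afterwards the right disk is empty.

\begin{lemma}[Turning over]\label{turn}
Turning over does not change $\Y(D)$.
\end{lemma}
\begin{proof}
Let $\tilde D$ be the new diagram, so that $c(\tilde D)=c(D)$. By (B4), we may put boxes of size $k$ on the core just outside the two ends of $\Delta$. Performing the rotation as an isotopy gives a diagram $D''$, which is $\tilde D$ with a right-handed half twist at one end of $\Delta$ and a left-handed half twist at the other.

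In any finite-twist approximation the circles of the core are link components, and we orient them in parallel. Then $D''$ has $\binom k2$ more positive and $\binom k2$ more negative crossings than $D$, so $\X(D'')\simeq(tq)^{\binom k2}\X(D)$. On the other hand, (B3) gives $\X(D'')\simeq(tq)^{\binom k2}\X(\tilde D)$.
\end{proof}

\begin{lemma}[Adding a circle]\label{add}
If the right disk of a core of width $k$ is empty, and $D'$ is obtained by thickening the core, then there is a map $\Y(D)\to\Y(D')$ with $k$-negligible cofiber.
\end{lemma}
\begin{proof}
Apply Lemma \ref{trace} to one box on the core, whose size is at least $k$. Stretch the new circle $C$ across the empty disk until it runs parallel to the core. Now go around the core against its orientation, enlarging each remaining box to include $C$.

At each step the box just above already contains the core and $C$, so (B4) supplies a box $B'$ on these $k+1$ strands. If the box being enlarged has size $k$, the step is an equivalence by (B4). Otherwise Lemma \ref{extend} applies, because the strand just left of the core, the $k$ strands of the core, and $C$ lie on distinct circles.
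\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Use Lemma \ref{merge} in reverse to split each box having $a,b>0$ into a left box and a right box. Exchange boxes until the right boxes are consecutive, and turn over the right side. This gives a diagram $\tilde D\approx_kD$ whose right disk is empty. The same sequence of moves, applied to the core of width $k+1$ in $D'$, gives the thickening $\tilde D'$ of $\tilde D$. By Lemma \ref{add},
\[D\approx_k\tilde D\approx_k\tilde D'\approx_{k+1}D'.\qedhere\]
\end{proof}

\subsection{Proving Theorems \ref{main} and \ref{multi}}\label{proofs}
Let $L$ be A-adequate, so that every chord joins two different circles. Let $v$ be a circle of its all-0 state. A \emph{copy} of $v$ is a circle in the all-0 state of $L_\gamma$ that follows $v$ exactly once around, turning as $v$ does at every crossing. A strand lying between two copies of $v$ in a cable stays between them, so the copies of $v$ are consecutive. The number $k(\gamma)$ is the minimum over $v$ of the number of copies of $v$.

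For a constant coloring $n$, each circle has $n$ copies. If $L$ is alternating, each circle $v$ has all its chords on one side. The strands nearest the other side then follow $v$ all the way around, as many of them as the smallest color along $v$. So $k(\gamma)$ is the smallest color.

\begin{proof}[Proof of Theorem \ref{multi}]
Let $S_\gamma$ be obtained from $L_\gamma$ by replacing each cabled crossing by a box. We make the replacements one at a time; they do not change the all-0 state.

At a crossing $\beta_{a,b}$, let $v$ be the state circle on the left. Its copies occupy positions at most $\min(a,b)$, so $\min(a,b)\geq k$. If equality holds, strand $k$ is a copy of $v$. By adequacy this copy passes through the crossing only once, so strand $k+1$ lies on a different circle. Lemma \ref{cross} therefore gives $L_\gamma\approx_kS_\gamma$.

Again by adequacy, the copies of each $v$ form a core in $S_\gamma$, of width at least $k$. Every arc of $L$ lies on exactly one state circle, so thickening all these cores produces $S_{\gamma+1}$. In particular $k(\gamma+1)\geq k+1$. By Theorem \ref{core},
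\[L_\gamma\approx_kS_\gamma\approx_kS_{\gamma+1}\approx_{k+1}L_{\gamma+1}.\]
Induction gives $L_\gamma\approx_kL_{\gamma+m}$, which implies both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\T_d(L):=\Y_d(L_{\max(d,1)})$. Both parts follow from the relation $L_n\approx_nL_m$ for $m\geq n$.
\end{proof}

\begin{remark}
If the $\gamma$-cable is A-adequate, the limit in Theorem \ref{multi} begins with $S^0$, by Lemma \ref{zero}. For other non-constant colorings we make no claim about its first nontrivial depth.
\end{remark}

The same proof applies to quantum spin networks, whose homotopy types were defined in \cite{Wil} and whose polynomial tails were studied by Hajij \cite{Haj}. The diagram of a spin network has a box on each edge. At a vertex with labels $a,b,c$, it has $(a+b-c)/2$ arcs joining the edges labelled $a$ and $b$.

\begin{corollary}
Let $D$ be the diagram of a connected, bridgeless, planar spin network in which all the numbers $(a+b-c)/2$ are at least $k\geq1$. Let $D'$ be obtained by adding $2$ to every label. Then $D\approx_kD'$.
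\end{corollary}
\begin{proof}
Since there are no bridges, the $k$ circles nearest each face form a core. Thickening all of these cores gives $D'$.
\end{proof}

\subsection{Properties of the Tail}\label{properties}
Let $\Gamma$ be a system of disjoint circles and chords in which each chord joins two different circles. Let $S(\Gamma,n)$ consist of $n$ parallel copies of each circle, with a box of size $n$ on each such cable and a box of size $2n$ at each chord. If $\Gamma$ is the all-0 state of $L$, then $S(\Gamma,n)$ is the diagram $S_n$ above, up to (B4).

A simple plane graph $G$ gives such a system, with a small circle around each vertex and a chord along each edge. We denote the resulting diagram by $S(G,n)$, and put $\T_d(G):=\Y_d(S(G,n))$ for $n\geq\max(d,1)$. By Theorem \ref{core}, this does not depend on $n$.

\begin{proof}[Proof of Theorem \ref{describe}]
(a) Insert any positive word directly above one of the full twists of $L'$, and 0-resolve its letters starting next to the twist. Each piece of the cofiber has a factor $tq$ and a cap on top of the full twist. Pulling the cap through the twist removes two negative kinks and $2n-4$ Reidemeister II pairs \cite[Section 3.1]{Wil}, which gives a further factor $t^{2n-2}q^{2n}$. Adjacent strands of the cable lie on different circles, so $r=1$, and every piece has depth $n+1$. Adding twists to each component in turn therefore gives $\Y_d(L')\simeq\Y_d(L_n)$ for $d\leq n$.

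(b) Draw the all-0 state $\Gamma$ in the plane, and suppose some circle $v$ has other circles inside it. Exchange inside and outside chords along $v$ until the inside chords are consecutive, and then turn over the inside of $v$. By Lemmas \ref{merge} and \ref{turn}, this preserves $S(\Gamma,n)$ up to $\approx_n$. It preserves the abstract state graph and reduces the number of nested pairs of circles. After finitely many repetitions, all circles bound disjoint empty disks.

Now suppose two chords join $v$ to $w$. These chords and the two disks cut the sphere into two regions. Either region, with the adjacent parts of the cables of $v$ and $w$, is a $(2n,2n)$-tangle running from one box of size $2n$ to the other. A full twist commutes with this tangle up to isotopy, and the isotopy preserves the numbers of positive and negative crossings. So one box slides to the other and is removed by (B4). Thus deleting a parallel chord does not change $\Y$. We end with a simple plane graph $G$, independent of $n$, such that $L_n\approx_nS(G,n)$.

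(c) If $w$ is a leaf of $G$, its $n$ copies can be removed one at a time by Lemma \ref{trace}, always leaving a box of size at least $n$. Hence $S(G,n)\approx_nS(G-w,n)$. A tree reduces in this way to one vertex, which gives the colored unknot $U$.

The knot $T(3,4)$ is the closure of a full twist followed by $\sigma_1\sigma_2$. So the proof of (a) gives $\T_3(U)\simeq\Y_3(T(3,4))$. This is the summand in normalized $q$-degree $11$, which is not a wedge of Moore spectra by \cite[Theorem 1]{LS2}.
\end{proof}

\section{The First Unstable Degree}

\subsection{The Lowest Terms of the Cofibers}
To prove Theorem \ref{sharp}, we follow the zigzag from $L_n$ to $S(G,n+1)$ in depth $n+1$ and add up the cofibers. We first identify the two kinds that we have not yet computed.

\begin{lemma}\label{crossfirst}
In the passage from $L_n$ to $S_n$, consider the replacement of the crossing at a chord joining $v$ and $w$. In depth $n+1$, the cofiber in Lemma \ref{cross} is $S^{2n}$ if no other chord joins $v$ and $w$, and is contractible otherwise.
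\end{lemma}
\begin{proof}
Here $a=b=n$ and $r=1$. By (\ref{crosspiece}), each letter $\sigma_n$ of $u$ contributes $\Sigma^{2n}\Y_0(D_{u'})$. Let $v_1$ and $w_1$ be the copies of $v$ and $w$ nearest each other. They are merged in the all-0 state of $D_{u'}$, so the loops of $D_{u'}$ are the crossings joining $v_1$ to $w_1$. These are the letters $\sigma_n$ of $u'$, and at least one crossing for each other chord joining $v$ and $w$. Let $\rho$ be their number.

By Lemma \ref{zero} we may discard all other crossings and circles. Since $v_1$ and $w_1$ cobound an annulus, what remains is the closure of $e_1\sigma_1^\rho$, an unknot with $\rho$ negative kinks. Its $\Y_0$ is $S^0$ if $\rho=0$ and is contractible otherwise. Finally, $\rho=0$ exactly when there is no other chord and the letter is the last $\sigma_n$ in $u$.
\end{proof}

\begin{lemma}\label{extendfirst}
In Lemma \ref{extend}, assume that $N=a+k$ and that strands $a+1,\dots,a+k$ belong to a core of width $k$. Assume that $D^+$ has no crossings outside boxes, and that the strands of each of its boxes lie on distinct circles. Let $C_0,\dots,C_{k+1}$ be the circles through strands $a,\dots,N+1$. Suppose that each box of $D$ meeting at least two of them meets exactly one of the following sets:
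\[\{C_1,\dots,C_k\},\qquad\{C_0,\dots,C_k\}\ \ (\text{type }A),\qquad\{C_1,\dots,C_{k+1}\}\ \ (\text{type }A').\]
Let $2\nu$ be the number of changes between the types $A$ and $A'$ around the core. Then the cofiber in depth $k+1$ is $S^{2k+1}$ if $\nu=1$, and has Euler characteristic $0$ if $\nu\geq2$.
\end{lemma}
\begin{proof}
In the proof of Lemma \ref{extend} we now have $r=N+1-i$. So the only piece of depth $k+1$ is the one with $i=a$ and $m=k+1$, and the cofiber is $\Sigma^{k+1}\Y_0(F_a)$.

The loops of $F_a$ are the crossings joining two of $C_0,\dots,C_{k+1}$. Choose all numbers of twists divisible by $k(k+1)$, and use Lemma \ref{zero} to discard all other crossings and circles. Each remaining twist is again a large power of a full twist, on $k$ or $k+1$ strands. Hence the cofiber is the same as for the diagram $M$ obtained from $D$ by keeping only the concentric circles $C_0,\dots,C_{k+1}$ and shrinking the boxes accordingly. By (B4), $M$ is the closure of $(AA')^\nu$, where $A$ and $A'$ are the boxes on the first and last $k+1$ of $k+2$ strands. Likewise $M^+$ is the closure of a single box $P$ of size $k+2$.

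We compute Euler characteristics with (B5). Write $[N]=(q^N-q^{-N})/(q-q^{-1})$, and let $\tr$ denote closure in the Temperley-Lieb algebra $TL_{k+2}$. The standard trace formulas for projectors \cite{KL} give
\[\tr P=[k+3],\qquad\tr(A-P)=[k+1],\qquad\tr(AA')=[k+2]^2/[k+1].\]
The algebra $A\cdot TL_{k+2}\cdot A$ is spanned by the orthogonal idempotents $P$ and $A-P$, so $AA'A=P+\lambda(A-P)$ for some $\lambda$. Taking traces and using $[k+2]^2-[k+1][k+3]=1$ gives $\lambda=[k+1]^{-2}$. Therefore
\[q^{k+2}\bigl(\tr P-\tr(AA')^\nu\bigr)=-q^{k+2}[k+1]^{1-2\nu}=-q^{2(k\nu+1)}\bigl(1+O(q^2)\bigr).\]
The Euler characteristic of the cofiber is the coefficient of $q^{2(k+1)}$. It is $-1$ if $\nu=1$ and $0$ otherwise.

Let $\nu=1$. Both $M$ and $M^+$ are obtained from a single circle by (B4) and repeated use of Lemma \ref{trace}. The $m$th piece in that lemma has depth at least $(m+2)/2$. By induction, $\Y_d(M)$ and $\Y_d(M^+)$ are built from cells of dimension at most $2d-2$ for $d\geq1$. So our cofiber is built from cells of dimension at most $2k+1$. By Lemma \ref{extend} it has no homology below degree $2k+1$. Its homology is thus free and concentrated in that degree, of rank one, and it is a sphere.
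\end{proof}

\subsection{The Proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Gamma$ be the all-0 state of $L$, and let $G$ be the plane graph constructed from it in Section \ref{properties}. We work in depth $n+1$, and abbreviate $\chi(\Y_{n+1}(D))$ to $\chi(D)$.

\emph{Step 1: crossings.} By Lemma \ref{crossfirst}, the cofiber of $\Y_{n+1}(L_n)\to\Y_{n+1}(S(\Gamma,n))$ is built from $E-\mu$ cells of dimension $2n$.

\emph{Step 2: from $\Gamma$ to $G$.} Turning over and deleting parallel chords do not change $\Y$. They do not change $\theta$ either. Indeed, by planarity a mixed pair has its two edges on opposite sides of their common circle. When we turn over the inside of $v$, no pair is mixed at $v$ before or after, and the cyclic orders at other circles are at most reversed. When we delete chords, every circle has all its chords on one side, so $\theta=0$.

Consider an exchange along $v$ of a chord to $w$ with a chord to $u$. It can change the status of the pair $\{vw,vu\}$ only. Let $\hat D$ be the diagram in which the two boxes are merged. Since $w$ and $u$ lie on opposite sides of $v$, no chord joins them, and the $3n$ strands of the merged box lie on distinct circles.

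The first enlargement in Lemma \ref{merge} thus satisfies the hypotheses of Lemma \ref{extendfirst} with $k=n$. The boxes of types $A$ and $A'$ come from the chords joining $v$ to $w$ and to $u$, so $\nu=1$ exactly when the pair is not mixed. The later enlargements satisfy Lemma \ref{extend} with $k\geq n+1$ and contribute nothing. Hence
\[\chi(S(\Gamma,n))=\chi(\hat D)+\begin{cases}1&\text{if the pair is not mixed in }\Gamma,\\0&\text{if it is mixed.}\end{cases}\]
The same formula holds after the exchange, with the same $\hat D$. So $\chi(S(\Gamma,n))+\theta(\Gamma)$ is unchanged, and
\[\chi(S(G,n))=\chi(S(\Gamma,n))+\theta.\]

\emph{Step 3: thickening.} Pass from $S(G,n)$ to $S(G,n+1)$ one vertex at a time, using Lemma \ref{add}. At an isolated vertex, Lemmas \ref{trace} and \ref{zero} show that the cofiber is $S^{2n}$.

At a vertex of degree $\delta\geq1$, first remove the box of size $n$ by (B4). Lemma \ref{trace} is then applied to a box of size at least $2n\geq n+1$, and contributes nothing. Each of the remaining $\delta-1$ enlargements satisfies Lemma \ref{extendfirst} with $k=n$. Since $G$ is simple, there is only one box of type $A$, so $\nu=1$ and the cofiber is $S^{2n+1}$.

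In both cases the vertex changes $\chi$ by $1-\delta$. The total change is $V-2E$.

We have $\Y_{n+1}(S(G,n+1))\simeq\T_{n+1}(L)$. Adding the three steps gives
\[\chi(\T_{n+1}(L))-\chi(\Y_{n+1}(L_n))=(E-\mu)+\theta+(V-2E),\]
which is (a).

If $L$ is connected and alternating, its state circles already bound disjoint empty disks in $S^2$. Step 2 then consists only of deleting parallel chords, which gives equivalences. Composing the maps of Steps 1 and 3 proves (b), since $\sum(\delta-1)=2E-V$.

For (c), we have $\theta=0$. Let $b_1=E-V+1$ be the first Betti number of the reduced state graph. The difference in (a) is $1-b_1-\mu$, which vanishes only when $(b_1,\mu)$ is $(0,1)$ or $(1,0)$. The state graph of a reduced alternating diagram has no bridges. So in the first case it consists of two vertices joined by parallel edges, and in the second case it is a cycle. In both cases $L$ is a diagram of $T(2,m)$ with $|m|\geq2$.
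\end{proof}

\begin{example}
The standard diagram of the figure-eight knot has $V=E=3$, $\mu=1$, $\theta=0$ and $\chi^!=4$. The difference in Theorem \ref{sharp}(a) is $-1$ for every $n$. So for every $d\geq 1$, stabilization in depth $d$ begins exactly at the color $n=d$. Table \ref{compare} compares this with the earlier bound.
\end{example}

\begin{table}[h]
\[
\begin{array}{l|ccccc}
 & j=-2 & j=-4 & j=-6 & j=-8 & j=-2d\\ \hline
\text{Stable color guaranteed by \cite{Wil}} & 10 & 14 & 18 & 22 & 4d+6\\
\text{First stable color} & 1 & 2 & 3 & 4 & d
\end{array}
\]
\caption{Stabilization of the colored Khovanov homotopy type of the figure-eight knot.}
\label{compare}
\end{table}

\begin{remark}
For the unknot, Lemma \ref{trace} shows that the cofiber of $\Y_{n+1}(U_n)\to\T_{n+1}(U)$ is $S^{2n}$. So the cohomology groups differ in degree $2n-1$ or $2n$, and the range in Theorem \ref{main}(b) is within one of the best possible.
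\end{remark}

\begin{thebibliography}{Roz2}
\bibitem[Arm]{Arm} C. Armond, \emph{The head and tail conjecture for alternating knots}, Algebr. Geom. Topol. 13 (2013), 2809--2826.
\bibitem[AD]{AD} C. Armond and O. Dasbach, \emph{The head and tail of the colored Jones polynomial for adequate knots}, Proc. Amer. Math. Soc. 145 (2017), 1357--1367.
\bibitem[CK]{CK} B. Cooper and V. Krushkal, \emph{Categorification of the Jones-Wenzl projectors}, Quantum Topol. 3 (2012).
\bibitem[DL]{DL} O. Dasbach and X.-S. Lin, \emph{On the head and the tail of the colored Jones polynomial}, Compos. Math. 142 (2006).
\bibitem[GL]{GL} S. Garoufalidis and T. L\^e, \emph{Nahm sums, stability and the colored Jones polynomial}, arXiv:1112.3905.
\bibitem[Haj]{Haj} M. Hajij, \emph{The tail of a quantum spin network}, arXiv:1308.2369.
\bibitem[Hog]{Hog} M. Hogancamp, \emph{A polynomial action on colored $\mathfrak{sl}_2$ link homology}, Quantum Topol. 10 (2019).
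\bibitem[KL]{KL} L. Kauffman and S. Lins, \emph{Temperley-Lieb recoupling theory and invariants of 3-manifolds}, Princeton University Press, 1994.
\bibitem[LLS]{LLS} T. Lawson, R. Lipshitz and S. Sarkar, \emph{Khovanov homotopy type, Burnside category and products}, Geom. Topol. 24 (2020).
\bibitem[LS]{LS} R. Lipshitz and S. Sarkar, \emph{A Khovanov stable homotopy type}, J. Amer. Math. Soc. 27 (2014).
\bibitem[LS2]{LS2} R. Lipshitz and S. Sarkar, \emph{A Steenrod square on Khovanov homology}, J. Topol. 7 (2014).
\bibitem[LOS]{LOS} A. Lobb, P. Orson and D. Sch\"utz, \emph{A Khovanov stable homotopy type for colored links}, arXiv:1602.01386.
\bibitem[Roz1]{Roz1} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones-Wenzl projector}, Fund. Math. 225 (2014).
\bibitem[Roz2]{Roz2} L. Rozansky, \emph{Khovanov homology of a unicolored B-adequate link has a tail}, Quantum Topol. 5 (2014), 541--579.
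\bibitem[SW]{SW} M. Stoffregen and M. Willis, \emph{Jones-Wenzl projectors and the Khovanov homotopy of the infinite twist}, arXiv:2402.10332.
\bibitem[Sto]{Sto} M. Sto\v si\'c, \emph{Homological thickness and stability of torus knots}, Algebr. Geom. Topol. 7 (2007).
\bibitem[Wil]{Wil} M. Willis, \emph{A colored Khovanov homotopy type and its tail for B-adequate links}, arXiv:1602.03856. Published as \emph{A colored Khovanov spectrum and its tail for B-adequate links}, Algebr. Geom. Topol. 18 (2018), 1411--1459. We quote the 2016 preprint.
\end{thebibliography}

\end{document}
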